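\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{The Exact Fixed Point Threshold for Uniformly Lipschitzian Maps\\ under a Positive Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a closed convex subset of a complete $\CAT(1)$ space, contained in a ball of radius $R<\frac\pi2$. A map $T:C\to C$ is uniformly $L$-Lipschitzian if all of its iterates are $L$-Lipschitz. Let $\Lambda(R)$ be the largest number such that every such map with $L<\Lambda(R)$, on every such set, has a fixed point. Following the recent discovery that the corresponding threshold for Hilbert and $\CAT(0)$ spaces is $\frac\pi2$, Esp\'inola Garc\'ia and Tingley [2026] proved that $\frac\pi2\cos R\le\Lambda(R)\le\frac\pi2\cdot\frac{\sin R}{R}$. Their lower bound is trivial once $R\ge\arccos\frac2\pi\approx0.881$.

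We close this gap: $\Lambda(R)=\frac\pi2\cdot\frac{\sin R}{R}$ for every $R<\frac\pi2$. The same threshold holds for actions of left amenable semigroups. We also determine the exact threshold for sets of any given diameter. Both results come from one geometric statement: $C$ is an $\frac{R}{\sin R}$-Lipschitz retract of its Euclidean cone, and this constant is optimal.
\end{abstract}

\section{Introduction}
Suppose that a bounded convex set is mapped into itself again and again, and that at no time is any distance stretched by more than a fixed factor. Must some point stay where it is? In infinite dimensions compactness is not available, and the answer depends on the size of the factor and on the geometry of the set.

More precisely, a self-map $T$ of a metric space $(C,d)$ is \emph{uniformly $L$-Lipschitzian} if $d(T^nx,T^ny)\le L\cdot d(x,y)$ for all $x,y\in C$ and all $n\ge1$. The \emph{threshold} of a class of spaces is the supremum of the numbers $L$ for which every uniformly $L$-Lipschitzian self-map of every space in the class has a fixed point. For complete spaces it is at least $1$, by Banach's contraction principle.

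The study of these maps began with Goebel and Kirk \cite{GK73}, who showed that for bounded closed convex subsets of Hilbert space the threshold is at least $\frac{\sqrt5}{2}$. Lifshitz \cite{Lif75} raised the bound to $\sqrt2$, and Baillon \cite{Bai79} found a map with $L=\frac\pi2$ and no fixed point. The interval between these two values remained open until Ma \cite{Ma26}, and independently D.~and M.~Tingley \cite{TT26}, proved that the threshold is $\frac\pi2$. Ma's theorem covers all bounded complete $\CAT(0)$ spaces, that is, spaces of nonpositive curvature in the sense of Alexandrov.

Esp\'inola Garc\'ia and Tingley \cite{ET26} then asked how the threshold changes in $\CAT(\kappa)$ spaces. For $\kappa<0$ they showed that it remains $\frac\pi2$. For $\kappa>0$ we may rescale so that $\kappa=1$, and the answer depends on the size of the set. Considering nonempty closed convex subsets $C$ of complete $\CAT(1)$ spaces, write
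\begin{align*}
\Lambda(R)&:=\text{the threshold of the sets $C$ contained in a closed ball of radius $R$},\\
\Delta(D)&:=\text{the threshold of the sets $C$ of diameter at most $D$}.
\end{align*}
They proved \cite[Theorem 3.8]{ET26} that for $0<R<\frac\pi2$,
\begin{equation}\label{eq:gap}
\frac\pi2\cos R\;\le\;\Lambda(R)\;\le\;\frac\pi2\cdot\frac{\sin R}{R}\,.
\end{equation}
They also showed that the upper bound is the exact threshold of one particular set, the round cap of radius $R$ in the unit sphere of $\ell_2$. For general $\CAT(1)$ spaces the gap in \eqref{eq:gap} was left open \cite[Remark 3.10]{ET26}. The gap is present at every radius, and for $R\ge\arccos\frac2\pi$ the lower bound says no more than Banach's principle.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Class of sets} & \textbf{Previous lower bound} & \textbf{Threshold} & \textbf{Ref}\\ \hline\hline
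Hilbert space, $\CAT(0)$ & (exact) & $\frac\pi2$ & \cite{Bai79,Ma26,TT26}\\ \hline
$\CAT(\kappa)$, $\kappa<0$ & (exact) & $\frac\pi2$ & \cite{Ma26,ET26}\\ \hline
Round cap of radius $R<\frac\pi2$ & (exact) & $\frac\pi2\cdot\frac{\sin R}{R}$ & \cite{ET26}\\ \hline
$\CAT(1)$, radius $R<\frac\pi2$ & $\frac\pi2\cos R$ \cite{ET26} & $\frac\pi2\cdot\frac{\sin R}{R}$ & Corollary~\ref{cor:radius}\\ \hline
$\CAT(1)$, diameter $D<\frac\pi2$ & $\frac\pi2\sqrt{\cos D}$ (from \cite{ET26,LS97a}) & $\frac\pi2\cdot\frac{\sqrt{1-\cos D}}{\arccos\sqrt{\cos D}}$ & Theorem~\ref{thm:diam}\\ \hline
\end{tabular}
\caption{Fixed point thresholds for uniformly Lipschitzian maps.}\label{tbl:results}
\end{table}

\paragraph{Our contribution.}
We prove that $\Lambda(R)=\frac\pi2\cdot\frac{\sin R}{R}$ for every $R<\frac\pi2$. Thus no $\CAT(1)$ set is worse than the round cap of the same radius, and the threshold exceeds $1$ over the whole range. For example, $\Lambda(\frac\pi4)=\sqrt2$, where \eqref{eq:gap} guarantees $1.11$, and $\Lambda(\frac\pi3)=\frac{3\sqrt3}{4}\approx1.30$, where \eqref{eq:gap} guarantees only $1$. The result holds for actions of left amenable semigroups, and it comes with a bound on the distance to the fixed point set and a H\"older retraction onto that set. We also compute $\Delta(D)$ for every $D$. See Table~\ref{tbl:results}.

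Like \cite{ET26}, we lift the map to the Euclidean cone over $C$, which is a $\CAT(0)$ space, and apply Ma's theorem there. The new ingredient is the way back from the cone to $C$. The radial projection used in \cite{ET26} costs a factor of $\frac1{\cos R}$. We follow it by a step along the geodesic toward the center of $C$, and choose the length of this step so that the total cost is exactly $\frac{R}{\sin R}$.

\paragraph{Related work.}
Dhompongsa, Kirk and Sims \cite{DKS06} extended Lifshitz's bound to $\CAT(0)$ spaces. Tingley \cite{Tin84} reached $\frac\pi2$ in Hilbert space for maps that do not shrink distances. For $\CAT(1)$ spaces of diameter less than $\frac\pi2$, Esp\'inola and Fern\'andez-Le\'on \cite{EF09} proved fixed point theorems for nonexpansive maps, and for uniformly Lipschitzian maps with a constant governed by the normal structure coefficient. The exact result of \cite{ET26} for round caps is obtained by identifying the cap with a Hilbert ball through the logarithm map. In a general $\CAT(1)$ space geodesics can branch, and the logarithm has no inverse.

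Two other constructions are close in spirit to ours. Lytchak and Petrunin \cite{LP21} build nonexpansive retractions of a $\CAT(1)$ space onto its small convex subsets. Lytchak and Stadler \cite{LS20} lower an upper curvature bound locally by a conformal change of the metric. We use neither. The formula for the length of our step is the classical extension formula of McShane \cite{McS34}.

\section{General $\CAT(1)$ Spaces}
We first recall the Euclidean cone; see \cite{BH99} for this and for the basic theory of $\CAT(\kappa)$ spaces.

\begin{definition}
For a metric space $(X,d)$, the cone $\Cone(X)$ consists of the pairs $[x,\sigma]$ with $x\in X$ and $\sigma\ge0$, where all the pairs with $\sigma=0$ are identified with a single vertex $O$. The distance $|v-v'|$ between $v=[x,\sigma]$ and $v'=[x',\sigma']$ is given by
\[
|v-v'|^2=\sigma^2+\sigma'^2-2\sigma\sigma'\cos\big(\min\{d(x,x'),\pi\}\big).
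\]
We write $\iota(x)=[x,1]$. The map $\iota$ is injective and $1$-Lipschitz.
\end{definition}

If $X$ is a complete $\CAT(1)$ space, then $\Cone(X)$ is a complete $\CAT(0)$ space, by Berestovskii's theorem \cite[I.5.9 and II.3.14]{BH99}. A closed convex subset $C\subseteq X$ of diameter less than $\pi$ is itself a complete $\CAT(1)$ space, with unique geodesics, so the same applies to $\Cone(C)$.

An \emph{action} of a semigroup $S$ on $C$ is a family $(T_s)_{s\in S}$ of self-maps of $C$ with $T_sT_t=T_{st}$. A \emph{left invariant mean} on $S$ is a positive linear functional $M$ on $\ell^\infty(S)$ such that $M(1)=1$ and $M_tf(st)=M_tf(t)$ for all $s$ and $f$. Semigroups that have one are called left amenable. The iterates of a single map form an action of the positive integers, for which any Banach limit is such a mean. We will use the following result.

\begin{fact}[{Ma \cite[Theorems 4 and 6]{Ma26}}]\label{fact:Ma}
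Let $Y$ be a nonempty bounded complete $\CAT(0)$ space, and let $S$ be a semigroup with a left invariant mean $M$. Let $(U_s)_{s\in S}$ be an action on $Y$ with $\Lip(U_s)\le k$ for all $s$, where $1\le k<\frac\pi2$. Then the set $G$ of common fixed points is nonempty, and for every $y\in Y$,
\[
\dist(y,G)\le\frac{\big(M_s\,d(U_sy,y)^2\big)^{1/2}}{\sqrt{1-(2k/\pi)^2}}\,.
\]
Moreover, there is a retraction $Q:Y\to G$ with $d(Qy,Qy')\le A\diam(Y)^{1-\alpha}d(y,y')^\alpha$ for all $y,y'\in Y$, where $A<\infty$ and $\alpha\in(0,1]$ depend only on $k$.
\end{fact}

For the rest of this section fix $0<R<\frac\pi2$ and set $K=\frac{R}{\sin R}$. As $\frac{t}{\sin t}$ is increasing, we have $1<K<\frac\pi2$ and
\begin{equation}\label{eq:sine}
t\le K\sin t\qquad\text{for all }t\in[0,R].
\end{equation}

\begin{theorem}\label{thm:main}
Let $C$ be a nonempty closed convex subset of a complete $\CAT(1)$ space, contained in a closed ball of radius $R$. Let $S$ be a semigroup with a left invariant mean $M$, and let $(T_s)_{s\in S}$ be an action on $C$ with $\Lip(T_s)\le L$ for all $s$, where
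\[
1\le L<\frac\pi2\cdot\frac{\sin R}{R}\,.
\]
Then the set $F$ of common fixed points is nonempty, and for every $x\in C$,
\[
\dist(x,F)\le K\cdot\frac{\big(M_s\,d(T_sx,x)^2\big)^{1/2}}{\sqrt{1-(2KL/\pi)^2}}\,.
\]
Moreover, $F$ is a H\"older retract of $C$, with exponent and constant depending only on $L$ and $R$.
\end{theorem}

The assumption $L\ge1$ costs nothing, since a smaller bound can be replaced by $1$. The center of the ball is not required to lie in $C$, but we can always move it there. This is a standard property of nearest point projections, and a proof is included in Appendix~\ref{app:center}.

\begin{claim}\label{clm:center}
For $C$ as in Theorem~\ref{thm:main}, there is a point $p\in C$ such that $d(p,x)\le R$ for all $x\in C$.
\end{claim}

The main step is the following lemma.

\begin{lemma}\label{lem:retract}
For $C$ as in Theorem~\ref{thm:main}, there is a $K$-Lipschitz map $P:\Cone(C)\to C$ such that $P(\iota(x))=x$ for every $x\in C$.
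\end{lemma}

We first deduce the theorem from the lemma. The deduction follows the lifting scheme of \cite{ET26}, with $P$ in place of the radial projection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=\{[x,\sigma]\mid x\in C,\ 0\le\sigma\le1\}$ be the closed unit ball around $O$ in $\Cone(C)$. Balls in a $\CAT(0)$ space are convex, so $Y$ is a complete $\CAT(0)$ space, of diameter at most $2$. Define
\[
U_s=\iota\circ T_s\circ P:\;Y\to Y.
\]
As $P\circ\iota$ is the identity, $U_sU_t=U_{st}$. Further, $\Lip(U_s)\le KL$, and $1\le KL<\frac\pi2$. Each $U_s$ takes its values in $\iota(C)$ and satisfies $U_s\circ\iota=\iota\circ T_s$. Hence the common fixed points of the maps $U_s$ are exactly the points of $\iota(F)$. We apply Fact~\ref{fact:Ma} with $k=KL$.
\begin{itemize}
\item The set $\iota(F)$ is nonempty, and hence so is $F$.
\item Applying $P$ shows that $\dist(x,F)\le K\cdot\dist(\iota(x),\iota(F))$. Also, $|U_s\iota(x)-\iota(x)|\le d(T_sx,x)$. The distance estimate follows.
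\item If $Q$ is the retraction of $Y$ onto $\iota(F)$, then $P\circ Q\circ\iota$ is a retraction of $C$ onto $F$. It is $\alpha$-H\"older with constant $2^{1-\alpha}KA$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retract}]
Fix $p$ as in Claim~\ref{clm:center}. We will send $[x,\sigma]$ to a point of the geodesic from $p$ to $x$, whose position depends only on $\sigma$ and on $d(p,x)$.

Let $e(\theta)=(\cos\theta,\sin\theta)\in\R^2$, and define $h:\R^2\to[0,R]$ by
\[
h(z)=\max\Big\{0,\;\max_{0\le\theta\le R}\big(\theta-K\|z-e(\theta)\|\big)\Big\}.
\]
Being a maximum of $K$-Lipschitz functions, $h$ is $K$-Lipschitz. The proof rests on two claims, which we verify afterwards. The first bounds $h$ on the sector spanned by the arc $e([0,R])$.

\begin{claim}\label{clm:h}
Let $\sigma\ge0$ and $0\le r\le R$. Then
\begin{enumerate}
\item $h(\sigma e(r))\le r$, with equality if $\sigma=1$.
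\item $h(\sigma e(r))\le K\sigma\sin r$.
\end{enumerate}
\end{claim}

The second claim is the only place where the curvature bound enters this proof.

\begin{claim}\label{clm:compare}
Let $x,x'\in C$, $r=d(p,x)$ and $r'=d(p,x')$. There is an angle $\psi\in[0,\pi]$ such that
\begin{equation}\label{eq:cosines}
\cos d(x,x')=\cos r\cos r'+\sin r\sin r'\cos\psi,
\end{equation}
and such that the following holds. If $y$ and $y'$ lie on the geodesics from $p$ to $x$ and from $p$ to $x'$, at distances $t$ and $t'$ from $p$, then
\begin{equation}\label{eq:flat}
d(y,y')^2\le(t-t')^2+2tt'(1-\cos\psi).
\end{equation}
\end{claim}

For $v=[x,\sigma]$ with $r=d(p,x)$, let $P(v)$ be the point on the geodesic from $p$ to $x$ at distance $h(\sigma e(r))$ from $p$. This point exists by the first part of Claim~\ref{clm:h}, and it lies in $C$ by convexity. If $\sigma=0$, then the second part gives $P(v)=p$ regardless of $x$, so $P$ is well defined at the vertex. If $\sigma=1$, then the first part gives $P(v)=x$.

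It remains to bound the Lipschitz constant. Take $v=[x,\sigma]$ and $v'=[x',\sigma']$, let $r,r',\psi$ be as in Claim~\ref{clm:compare}, and set $z=\sigma e(r)$ and $z'=\sigma'e(r')$. Note that
\[
\|z-z'\|^2=\sigma^2+\sigma'^2-2\sigma\sigma'(\cos r\cos r'+\sin r\sin r').
\]
Since $d(x,x')\le2R<\pi$, the definition of the cone together with \eqref{eq:cosines} gives
\begin{equation}\label{eq:cone}
|v-v'|^2=\|z-z'\|^2+2(\sigma\sin r)(\sigma'\sin r')(1-\cos\psi).
\end{equation}
We now compare \eqref{eq:flat} with \eqref{eq:cone} term by term:
\begin{align*}
d(P(v),P(v'))^2&\le\big(h(z)-h(z')\big)^2+2h(z)h(z')(1-\cos\psi)\\
&\le K^2\|z-z'\|^2+2K^2(\sigma\sin r)(\sigma'\sin r')(1-\cos\psi)\;=\;K^2|v-v'|^2.
\end{align*}
In the second line, the first term is bounded because $h$ is $K$-Lipschitz, and the second by part 2 of Claim~\ref{clm:h}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:h}]
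Let $z=\sigma e(r)$. Both upper bounds are nonnegative, so it suffices to check them for $\theta-K\|z-e(\theta)\|$, for each $\theta\in[0,R]$.

For the first part, consider two cases.
\begin{itemize}
\item $\boldsymbol{\theta\le r}$: Here $\theta-K\|z-e(\theta)\|\le\theta\le r$.
\item $\boldsymbol{\theta>r}$: The point $z$ lies on the line spanned by $e(r)$, whose distance from $e(\theta)$ is $\sin(\theta-r)$. By \eqref{eq:sine}, $K\|z-e(\theta)\|\ge K\sin(\theta-r)\ge\theta-r$.
\end{itemize}
Thus $h(z)\le r$. If $\sigma=1$, the choice $\theta=r$ gives equality.

For the second part, compare the second coordinates of $z$ and $e(\theta)$. By \eqref{eq:sine},
\[
K\|z-e(\theta)\|\ge K\sin\theta-K\sigma\sin r\ge\theta-K\sigma\sin r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:compare}]
The triangle $p,x,x'$ has perimeter at most $4R<2\pi$, so it has a comparison triangle $\bar p,\bar x,\bar x'$ on the unit sphere $\mathbb S^2$. Let $\psi$ be its angle at $\bar p$, with $\psi=0$ if $rr'=0$. Then \eqref{eq:cosines} is the spherical law of cosines.

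By the $\CAT(1)$ inequality, $d(y,y')$ is at most the spherical distance between the comparison points $\bar y$ and $\bar y'$. In polar coordinates around $\bar p$, these points are $(t,0)$ and $(t',\psi)$. The spherical metric $d\rho^2+\sin^2\!\rho\,d\varphi^2$ is dominated by the flat metric $d\rho^2+\rho^2d\varphi^2$ on the disc $\rho\le R$, and the straight segment between the two points stays in this disc. Therefore their spherical distance is at most their flat distance, whose square is the right-hand side of \eqref{eq:flat}.
\end{proof}

\noindent\textbf{Remark 1.}
The constant in Lemma~\ref{lem:retract} cannot be lowered. If $C$ is a geodesic segment of length $2R$ with endpoints $x,x'$, then $|\iota(x)-\iota(x')|=2\sin R$, so every left inverse of $\iota$ has Lipschitz constant at least $\frac{R}{\sin R}$.

The lemma makes no reference to fixed points, and it transfers other $\CAT(0)$ results as well. For instance, Lang and Schroeder \cite{LS97b} showed that a $1$-Lipschitz map from a subset of a Hilbert space into a complete $\CAT(0)$ space has a $1$-Lipschitz extension to the whole Hilbert space. Composing with $\iota$ and $P$, a $1$-Lipschitz map from a subset of a Hilbert space into $C$ has an $\frac{R}{\sin R}$-Lipschitz extension with values in $C$.

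\section{The Hilbert Sphere}
The matching example is the spherical version of Baillon's map \cite{Bai79} given in \cite[Proposition 5.1]{ET26}. We restrict it to the nonnegative part of the cap, which keeps the diameter small, and include the short proof.

\begin{theorem}\label{thm:example}
For every $0<R\le\frac\pi2$, the unit sphere of $\ell_2$ has a closed convex subset $C_R$, contained in a ball of radius $R$ and of diameter at most $\arccos(\cos^2R)$, that admits a uniformly $\big(\frac\pi2\cdot\frac{\sin R}{R}\big)$-Lipschitzian self-map with no fixed point.
\end{theorem}

\begin{proof}
The unit sphere, with the angular metric $d$, is a complete $\CAT(1)$ space. Let $e_0,e_1,e_2,\dots$ be the standard basis, and let $C_R$ be the set of unit vectors $x$ with nonnegative coordinates and $x_0\ge\cos R$. This set is closed. It is convex because a geodesic between two of its points consists of normalized convex combinations, and normalization does not decrease any coordinate. It lies in the ball of radius $R$ around $e_0$, and $\langle x,y\rangle\ge\cos^2R$ for all $x,y\in C_R$.

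Each point of $C_R$ has the form $x=\cos r\cdot e_0+\sin r\cdot u$, where $0\le r\le R$ and $u\perp e_0$ is a nonnegative unit vector. Let $V$ be the linear isometry with $Ve_0=e_0$ and $Ve_i=e_{i+1}$ for $i\ge1$. Set $a=\frac{\pi}{2R}\ge1$, and define
\[
Tx=\cos R\cdot e_0+\sin R\cdot\big(\cos(ar)\,e_1+\sin(ar)\,Vu\big).
\]
When $r=0$ the choice of $u$ has no effect. The point $Tx$ belongs to $C_R$ and is at distance exactly $R$ from $e_0$. On points at this distance $T$ agrees with $V$. Hence $T^n=V^{n-1}T$. A fixed point of $T$ would have $r=R$ and $Vu=u$, which is impossible.

It is left to bound $\Lip(T)$. Let $x,x'$ have parameters $(r,u)$ and $(r',u')$. Then
\begin{align*}
\|x-x'\|^2&=4\sin^2\tfrac{r-r'}{2}+\sin r\sin r'\,\|u-u'\|^2,\\
\|Tx-Tx'\|^2&=\sin^2R\cdot\Big(4\sin^2\tfrac{a(r-r')}{2}+\sin(ar)\sin(ar')\,\|u-u'\|^2\Big).
\end{align*}
For $t\in[0,R]$ we have $0\le\sin(at)\le a\sin t$, so $\|Tx-Tx'\|\le a\sin R\cdot\|x-x'\|$. Consequently $T$ maps the geodesic from $x$ to $x'$ to a curve on the sphere of length at most $a\sin R\cdot d(x,x')$. We conclude that $\Lip(T^n)\le a\sin R=\frac\pi2\cdot\frac{\sin R}{R}$ for every $n$.
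\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:example} together determine $\Lambda$.

\begin{corollary}\label{cor:radius}
For every $0<R<\frac\pi2$ we have $\Lambda(R)=\frac\pi2\cdot\frac{\sin R}{R}$, and a fixed point need not exist at the threshold itself. In a $\CAT(\kappa)$ space with $\kappa>0$, the same holds for sets of radius $R/\sqrt\kappa$.
\end{corollary}

\section{Sets of Given Diameter}
Fixed point theorems in $\CAT(1)$ spaces often assume a bound on the diameter instead of the radius \cite{EF09}. The threshold can be found exactly in this setting too.

\begin{theorem}\label{thm:diam}
For $0<D<\frac\pi2$,
\[
\Delta(D)=\frac\pi2\cdot\frac{\sqrt{1-\cos D}}{\arccos\sqrt{\cos D}}\,,
\]
and for $D\ge\frac\pi2$, $\Delta(D)=1$.
\end{theorem}

We need the $\CAT(1)$ form of Jung's theorem, which is due to Lang and Schroeder \cite{LS97a}. A proof of the case that we use appears in Appendix~\ref{app:jung}.

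\begin{claim}\label{clm:jung}
A nonempty complete $\CAT(1)$ space $C$ of diameter at most $D<\frac\pi2$ is contained in a closed ball of radius $\arccos\sqrt{\cos D}$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Suppose that $D<\frac\pi2$, and let $R=\arccos\sqrt{\cos D}$, so that $\sin R=\sqrt{1-\cos D}$. By Claim~\ref{clm:jung} and Theorem~\ref{thm:main}, $\Delta(D)\ge\frac\pi2\cdot\frac{\sin R}{R}$. The set $C_R$ of Theorem~\ref{thm:example} has diameter at most $\arccos(\cos^2R)=D$, which gives the reverse inequality.

If $D\ge\frac\pi2$, then $C_{\pi/2}$ has diameter at most $D$ and admits a nonexpansive map with no fixed point. Hence $\Delta(D)\le1$, and Banach's principle gives $\Delta(D)\ge1$.
\end{proof}

\section{Conclusion}
We showed that a curvature bound of $1$ lowers the fixed point threshold for sets of radius $R<\frac\pi2$ by a factor of exactly $\frac{\sin R}{R}$. The threshold thus decreases from the flat value $\frac\pi2$ to $1$ as the set grows to a hemisphere. Together with \cite{Ma26,ET26}, this determines the threshold for every curvature bound $\kappa$.

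For a round cap, the factor $\frac{R}{\sin R}$ comes from a bi-Lipschitz equivalence with a Hilbert ball. In general we obtain only a retraction from a $\CAT(0)$ space, which is enough for fixed points. We do not know whether the stronger statement is true.

\begin{question}
Is every closed convex set of radius $R<\frac\pi2$ in a complete $\CAT(1)$ space bi-Lipschitz equivalent to a $\CAT(0)$ space with distortion at most $\frac{R}{\sin R}$?
\end{question}

\appendix
\section{Proof of Claim~\ref{clm:center}}\label{app:center}
Both appendices use the following form of the $\CAT(0)$ inequality. If $m_\lambda$ is the point at fraction $\lambda$ of the geodesic from $w$ to $v$, then for every point $u$,
\begin{equation}\label{eq:CN}
|u-m_\lambda|^2\le(1-\lambda)|u-w|^2+\lambda|u-v|^2-\lambda(1-\lambda)|w-v|^2.
\end{equation}

Let $X$ be the ambient space, and suppose that $C$ lies in the closed ball of radius $R$ around $q\in X$. The space $\Cone(C)$ is complete and geodesic, and it sits isometrically in the uniquely geodesic space $\Cone(X)$. It is therefore a closed convex subset of $\Cone(X)$, and it has a point $w=[p,\sigma]$ nearest to $u=\iota(q)$ \cite[II.2.4]{BH99}. Here $p\in C$, chosen arbitrarily if $\sigma=0$.

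For $v\in\Cone(C)$, the left-hand side of \eqref{eq:CN} is at least $|u-w|^2$. Rearranging, dividing by $\lambda$ and letting $\lambda\to0$, we get $|u-v|^2\ge|u-w|^2+|w-v|^2\ge|w-v|^2$. For $v=[x,t]$ with $x\in C$ and $t\ge0$, this reads
\[
1-2t\cos d(q,x)\ge\sigma^2-2t\sigma\cos d(p,x).
\]
Taking $t=0$ gives $\sigma\le1$. Letting $t\to\infty$ gives $\sigma\cos d(p,x)\ge\cos d(q,x)\ge\cos R>0$. Thus $\cos d(p,x)\ge\cos R$, and since $d(p,x)\le2R<\pi$, it follows that $d(p,x)\le R$.\qed

\section{Proof of Claim~\ref{clm:jung}}\label{app:jung}
Let $R=\arccos\sqrt{\cos D}$. The set $\iota(C)\subseteq\Cone(C)$ has diameter at most $\delta$, where $\delta^2=2-2\cos D=2\sin^2R$. Let $w=[p,\sigma]$ be the center of a smallest closed ball containing $\iota(C)$ \cite[II.2.7]{BH99}, and let $\rho$ be its radius.

Fix $v\in\iota(C)$, and take the supremum of \eqref{eq:CN} over $u\in\iota(C)$. By the minimality of $\rho$,
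\[
\rho^2\le(1-\lambda)\rho^2+\lambda\delta^2-\lambda(1-\lambda)|w-v|^2.
\]
Rearranging, dividing by $\lambda$ and letting $\lambda\to0$ gives $\rho^2+|w-v|^2\le\delta^2$. Taking the supremum over $v$ gives $2\rho^2\le\delta^2$, that is, $\rho\le\sin R$. Now for every $x\in C$,
\[
\sin^2R\ge|\iota(x)-w|^2=\big(\sigma-\cos d(p,x)\big)^2+\sin^2d(p,x)\ge\sin^2d(p,x).
\]
Since $d(p,x)\le D<\frac\pi2$, we conclude that $d(p,x)\le R$.\qed

\end{document}
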